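\documentclass[12pt,reqno]{amsart}
\usepackage[margin=3cm,a4paper]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\lh}{\mathrm{lh}}
\newcommand{\cf}{\mathrm{cf}}
\newcommand{\crit}{\mathrm{crit}}
\newcommand{\Col}{\mathrm{Col}}
\newcommand{\Ult}{\mathrm{Ult}}
\newcommand{\GCH}{\mathrm{GCH}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\res}{\mathbin{\upharpoonright}}
\newcommand{\cat}{{}^{\frown}}

\begin{document}

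\title[The size of the least $\lambda$-strongly compact cardinal]{On the cofinality and the size of the least $\lambda$-strongly compact cardinal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
You and Yuan showed that a supercompact cardinal $\kappa$ can be made the least $\lambda$-strongly compact cardinal, with cofinality any given regular $\delta<\kappa$ carrying a $\lambda$-complete uniform ultrafilter. We prove that, relative to the same hypothesis, one can also require that there be no weakly inaccessible cardinal above $\delta$. Their original conclusion needs only a strongly compact cardinal with a Mitchell increasing $\delta$-sequence of normal measures. In the opposite direction, we prove in $\ZFC$ that the least $\lambda$-strongly compact cardinal is a fixed point of the aleph function. This answers a question of Usuba.
\end{abstract}

\subjclass[2020]{03E35, 03E55, 03E04}
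\keywords{$\lambda$-strongly compact cardinal, Cofinality, Magidor forcing, Exact upper bound}
\maketitle

\section{Introduction}

The $\lambda$-strongly compact cardinals of Bagaria and Magidor \cite{BM1,BM2} (see Definition \ref{dsc}) retain the covering property of strongly compact embeddings, but allow the critical point to be as low as $\lambda$. Many consequences of strong compactness survive this weakening. For instance, $\mathrm{SCH}$ holds above an $\omega_1$-strongly compact cardinal \cite{BM2}, and You \cite{Y} recently proved that $\GCH$ below such a cardinal implies $\GCH$ everywhere.

The least $\lambda$-strongly compact cardinal, however, need not be large in the usual sense. It is a limit cardinal \cite{BM2}, but it can be singular \cite[Theorem 6.1]{BM1}. You and Yuan \cite{YY} determined its possible cofinalities. Its cofinality is always $\lambda$-measurable. Conversely, if $\kappa$ is supercompact and $\delta<\kappa$ is regular and $\lambda$-measurable, then Radin forcing makes $\kappa$ the least $\lambda$-strongly compact cardinal and gives it cofinality $\delta$ \cite[Theorem 4.2]{YY}. Later, Rinot, You and Yuan \cite{RYY} found another approach, through intersections of decreasing sequences of models. They used it to make the least $\lambda$-strongly compact cardinal singular for a proper class of $\lambda$.

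These constructions lower the cofinality of $\kappa$ but leave it a limit of inaccessible cardinals. In the Radin extension it is even a limit of measurable cardinals. So it remains to ask how small $\kappa$ can be. Usuba \cite[end of Section 2]{U} asked whether it must be a strong limit, or a fixed point of the $\aleph$ or $\beth$ function. Gitik \cite{G} showed that it need not be a strong limit, which also settles the case of $\beth$. To our knowledge, the case of $\aleph$ has remained open.

Our main result, Theorem \ref{tmain}, strengthens the theorem of You and Yuan: their conclusion can be obtained in a model with \emph{no weakly inaccessible cardinal above $\delta$}. The ground model is assumed to have no inaccessible cardinal above $\kappa$, which costs nothing in consistency strength. It follows (Corollary \ref{cmain}) that an $\omega_1$-strongly compact cardinal can exist while the least measurable cardinal is the largest weakly inaccessible cardinal. The same method yields their original conclusion when $\kappa$ is only strongly compact and carries a Mitchell increasing $\delta$-sequence of normal measures (Theorem \ref{tsc}).\footnote{Every supercompact cardinal satisfies this hypothesis. The converse can fail, since the least strong cardinal can be strongly compact \cite{AC}. We do not claim that the consistency strength is lower.}

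Two further results limit how far one can go. Theorem \ref{tfix} shows in $\ZFC$ that the least $\lambda$-strongly compact cardinal $\kappa$ satisfies $\kappa=\aleph_\kappa$, which answers Usuba's question. In particular, it cannot be brought down to $\delta^{+\delta}$. Proposition \ref{prefl} shows that, under $\GCH$, an inaccessible cardinal above $\kappa$ makes $\kappa$ a limit of inaccessible cardinals.

\subsection*{The structure of the paper}
Section \ref{sec2} collects what we need about $\lambda$-strongly compact cardinals, Magidor forcing with collapses, and exact upper bounds. Section \ref{sec3} outlines the proof of Theorem \ref{tmain} and compares it with earlier arguments. The main results are proved in Section \ref{sec4}.

\section{Preliminaries}\label{sec2}

Throughout, $\lambda$ is an uncountable cardinal. Elementary embeddings $j:V\to M$ are definable and have transitive targets. We say that $j$ is \emph{continuous at $\gamma$} if $j(\gamma)=\sup(j''\gamma)$.

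In forcing, $q\le p$ means that $q$ is stronger than $p$. An ordering is \emph{$\eta$-closed} if decreasing sequences of length less than $\eta$ have lower bounds. For $\eta$ regular and $\mu>\eta$ inaccessible, $\Col(\eta,{<}\mu)\subseteq V_\mu$ is the L\'evy collapse, ordered by $\supseteq$. It is $\mu$-c.c., and the union of fewer than $\eta$ pairwise compatible conditions is a condition.

\subsection{$\lambda$-strongly compact cardinals}

\begin{definition}[\cite{BM1,BM2,YY}]\label{dsc}
A cardinal $\kappa\ge\lambda$ is \emph{$\lambda$-strongly compact} if for each $\alpha\ge\kappa$ there are $j:V\to M$ with $\crit(j)\ge\lambda$ and $D\in M$ with $j''\alpha\subseteq D$ and $|D|^M<j(\kappa)$. A regular cardinal is \emph{$\lambda$-measurable} if it carries a $\lambda$-complete uniform ultrafilter.
\end{definition}

By passing to the ultrafilter derived from $D\cap j(\alpha)$, we may take $j$ to be an ultrapower embedding. A $\lambda$-measurable cardinal is at least $\lambda$. If a regular $\gamma$ is not $\lambda$-measurable, then every $j$ with $\crit(j)\geq\lambda$ is continuous at $\gamma$, since otherwise we could derive an ultrafilter from $\sup(j''\gamma)$.

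\begin{theorem}\label{tus}\leavevmode
\begin{enumerate}
\item \textup{(\cite[Theorem 1.2]{U})} A cardinal $\kappa\ge\lambda$ is $\lambda$-strongly compact if and only if every regular $\theta\ge\kappa$ is $\lambda$-measurable.
\item \textup{(\cite{BM2})} If $\kappa$ is the least $\lambda$-strongly compact cardinal, then $\kappa$ is not a successor cardinal.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cbad}
If $\kappa$ is the least $\lambda$-strongly compact cardinal, then unboundedly many regular $\gamma<\kappa$ are not $\lambda$-measurable.
\end{corollary}
\begin{proof}
Otherwise, as $\kappa$ is a limit cardinal, there is a regular $\eta<\kappa$ such that all regular $\theta\ge\eta$ are $\lambda$-measurable. Then $\eta\geq\lambda$, and $\eta$ is $\lambda$-strongly compact.
\end{proof}

\begin{lemma}[Kunen--Prikry \cite{KP}]\label{lkp}
If $j:V\to M$ is continuous at a regular cardinal $\gamma$, then it is continuous at $\gamma^+$.
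\end{lemma}
\begin{proof}
Suppose $\zeta=\sup(j''\gamma^+)<j(\gamma^+)$, and let $e\in M$ be an injection of $\zeta$ into $j(\gamma)$. By continuity at $\gamma$, there are $\xi<\gamma$ and an injection $z:\gamma\to\gamma^+$ such that $e(j(z(\varepsilon)))<j(\xi)$ for all $\varepsilon<\gamma$. The range of $z$ is bounded, so $j(z)$ maps into $\zeta$. In $M$, the set $\{\varepsilon<j(\gamma)\mid e(j(z)(\varepsilon))<j(\xi)\}$ has size less than $j(\gamma)$. It contains $j''\gamma$, so it is cofinal in $j(\gamma)$. This contradicts the regularity of $j(\gamma)$ in $M$.
\end{proof}

\subsection{Magidor forcing with collapses}\label{smag}
The forcing below is a variant of Magidor's forcings \cite{M77,M78}. It is presented with measure sequences and Woodin's guiding generics, in the manner of \cite{C92}. We need to choose freely where each collapse starts, so we include the proofs.

Fix a regular uncountable $\delta$, an inaccessible $\kappa>\delta$, and a function $\rho:[\delta,\kappa)\to\kappa$ such that each $\rho(\nu)$ is a regular cardinal greater than $2^{2^{|\nu|}}$. We treat two cases together. For $\nu\ge\delta$ and inaccessible $\mu>\rho(\nu)$, let
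\[
\CC(\nu,\mu)=\begin{cases}\Col(\rho(\nu),{<}\mu)&\text{in the \emph{collapsing case}},\\ \{\emptyset\}&\text{in the \emph{plain case}}.\end{cases}
\]

\begin{definition}
By recursion on $\kappa_w$, a \emph{node} is a triple $w=(\kappa_w,F_w,\langle U_w^\beta\mid\beta<\lh(w)\rangle)$ with $\lh(w)\le\delta$ and the following properties.
\begin{enumerate}[label=(N\arabic*)]
\item\label{n1} $\kappa_w\in(\delta,\kappa]$ is inaccessible and closed under $\rho$, and $F_w$ is a nonempty subset of $\prod_{\delta\le\nu<\kappa_w}\CC(\nu,\kappa_w)$.
\item\label{n2} $U^\beta_w$ is a $\kappa_w$-complete ultrafilter over $V_{\kappa_w}$. For each $\nu<\kappa_w$ it concentrates on nodes $x$ with $\lh(x)=\beta$ and $\kappa_x>\nu$. Any function $f$ with $f(x)\in V_{\kappa_x}$ for almost all $x$ is constant on a set in $U_w^\beta$.
\item\label{n3} Let $\beta<\lh(w)$. For $\alpha<\beta$ and $B\subseteq V_{\kappa_w}$, we have $B\in U^\alpha_w$ if and only if $B\cap V_{\kappa_x}\in U^\alpha_x$ for $U^\beta_w$-almost all $x$. For $h\in\prod_{\nu}\CC(\nu,\kappa_w)$, we have $h\in F_w$ if and only if $h\res\kappa_x\in F_x$ for $U^\beta_w$-almost all $x$.
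\item\label{n4} Suppose $h_s\in F_w$ for $s\in V_{\kappa_w}$, and $D_\nu\subseteq\CC(\nu,\kappa_w)$ is dense open for $\delta\le\nu<\kappa_w$. Then there is an $h\in F_w$ such that, for every $\beta<\lh(w)$ and $U^\beta_w$-almost all $x$, we have $h(\kappa_x)\in D_{\kappa_x}$ and $h(\kappa_x)\supseteq h_s(\kappa_x)$ for all $s\in V_{\kappa_x}$.
\end{enumerate}
For $\beta\le\lh(w)$, let $w\res\beta=(\kappa_w,F_w,\langle U^\alpha_w\mid\alpha<\beta\rangle)$. This is again a node.
\end{definition}

There are at most $2^{2^\nu}$ nodes $x$ with $\kappa_x=\nu$, and they all lie in $V_{\nu+\omega}$.

Consider the ultrapower by $U^\beta_w$. By \ref{n2}, $x\mapsto\kappa_x$ represents the critical point $\kappa_w$. So each $B\subseteq V_{\kappa_w}$ is represented by $x\mapsto B\cap V_{\kappa_x}$, and each $h\in\prod_\nu\CC(\nu,\kappa_w)$ by $x\mapsto h\res\kappa_x$. Thus \ref{n3} gives
\begin{equation}\label{eid}
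[\mathrm{id}]_{U^\beta_w}=w\res\beta.
\end{equation}

\begin{lemma}\label{lnode}
Suppose $w=(\kappa,F,\langle U^\beta\mid\beta<\delta\rangle)$ satisfies \ref{n1} and \ref{n4}. Suppose that for each $\beta<\delta$ there is a $j:V\to M$ with critical point $\kappa$ such that $w\res\beta\in M$ and $U^\beta=\{B\subseteq V_\kappa\mid w\res\beta\in j(B)\}$. Then $w$ is a node.
\end{lemma}
\begin{proof}
We show by induction on $\beta\le\delta$ that $w\res\beta$ is a node. Only the successor step needs an argument. Suppose $w\res\beta$ is a node, and let $j:V\to M$ be the embedding for $\beta$. Since $V_{\kappa+1}\subseteq M$ and $j(\rho)\res\kappa=\rho$, it is also a node in $M$. Hence $U^\beta$ concentrates on nodes of length $\beta$. The rest of \ref{n2} holds because $j$ is the identity on $V_\kappa$. Clause \ref{n3} holds because $j(B)\cap V_\kappa=B$ and $j(h)\res\kappa=h$.
\end{proof}

We add a symbol $*$ with $\kappa_*=\delta$ and $\lh(*)=-1$. The letter $v$ denotes a node or $*$. Write $v\prec w$ if $\kappa_v<\kappa_w$ and $\lh(v)<\lh(w)$.

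\begin{definition}
Let $v\prec w$. A \emph{block from $v$ to $w$} is a tuple $(c,A,h,w)$, where $c\in\CC(\kappa_v,\kappa_w)$, $h\in F_w$, and $A$ is a set of nodes $x$ with $v\prec x\prec w$ such that $A\in U^\beta_w$ whenever $\lh(v)<\beta<\lh(w)$.

A condition in $\PP(v,w)$ is a finite sequence of blocks from $v$ to $w_0$, from $w_0$ to $w_1$, and so on up to $w_n=w$. The nodes $w_0,\dots,w_n$ are said to \emph{occur} in it. Let $\PP_w=\PP(*,w)$.

We put $q\le p$ if every node occurring in $p$ occurs in $q$, and the following holds for each block $(c,A,h,u)$ of $p$. If this block starts at $v'$, and $(c_i,A_i,h_i,x_i)$, $i\le m$, are the blocks of $q$ leading from $v'$ to $x_m=u$, then
\begin{enumerate}
\item $c_0\supseteq c$;
\item $x_i\in A$ and $c_{i+1}\supseteq h(\kappa_{x_i})$ for $i<m$;
\item $A_i\subseteq A$ and $h_i(\kappa_y)\supseteq h(\kappa_y)$ for $i\le m$ and $y\in A_i$.
\end{enumerate}
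If moreover the same nodes occur in $p$ and $q$, then $q$ is a \emph{direct extension} of $p$, written $q\le^*p$.
\end{definition}

For $v\prec x\prec w$, the conditions in which $x$ occurs form an open subset of $\PP(v,w)$. Concatenation $(t,r)\mapsto t\cat r$ is an isomorphism of $\PP(v,x)\times\PP(x,w)$ onto this set. We write $q\res x=t$ when $q=t\cat r$.

Suppose $p$ has a block $(c,A,h,u)$ starting at $v'$, and $x\in A$. Let $p+x$ be obtained by replacing this block with
\[
(c,\{y\in A\mid y\prec x\},h\res\kappa_x,x),\qquad (h(\kappa_x),\{y\in A\mid x\prec y\},h,u).
\]
If $\lh(v')<\beta<\lh(u)$, then \ref{n2} and \ref{n3} show that $p+x$ is a condition for $U^\beta_u$-almost all $x$. Whenever it is a condition, $p+x\le p$, and every $q\le p$ in which $x$ occurs satisfies $q\le p+x$.

\begin{lemma}\label{lbasic}
Let $v\prec w$.
\begin{enumerate}
\item\label{b1} Let $(c,A,h,w)$ be a block from $v$ to $w$. Let $h_s$ and $D_\nu$ be as in \ref{n4}, and let $A_s\subseteq V_{\kappa_w}$ for $s\in V_{\kappa_w}$. Then there is a direct extension $(c,A',h',w)$ such that for all $y\in A'$ and $s\in V_{\kappa_y}$ we have $h'(\kappa_y)\in D_{\kappa_y}$ and $h'(\kappa_y)\supseteq h_s(\kappa_y)$, and $y\in A_s$ provided that $A_s\in U_w^{\lh(y)}$.
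\item\label{b2} Fewer than $\rho(\kappa_v)$ blocks from $v$ to $w$, whose first coordinates are all contained in some $c\in\CC(\kappa_v,\kappa_w)$, have a common direct extension with first coordinate $c$. The ordering $\le^*$ on $\PP(v,w)$ is $\rho(\kappa_v)$-closed.
\item\label{b3} $\PP(v,w)$ is $\kappa_w^+$-c.c.\ and has size at most $2^{\kappa_w}$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), add $h$ to the family of the $h_s$, apply \ref{n4}, and take diagonal intersections using \ref{n2}. For (2), note that $v\prec y$ implies $\rho(\kappa_v)<\kappa_y$. So the first assertion follows from (1), and the second follows by applying the first to each block. For (3), two conditions that differ only in the coordinates $A,h$ of their last blocks are compatible by (2), and the remaining data, apart from $w$, lie in $V_{\kappa_w}$.
\end{proof}

\begin{lemma}\label{lprikry}
Let $v\prec w$.
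\begin{enumerate}
\item\label{p1} For every $p\in\PP(v,w)$ and every statement $\varphi$ of the forcing language, some direct extension of $p$ decides $\varphi$.
\item\label{p2} Let $v\prec x\prec w$ and $\eta<\rho(\kappa_x)$, and let $\varphi_i$, $i<\eta$, be statements of the forcing language of $\PP(v,w)$. Then every $r\in\PP(x,w)$ has a direct extension $r^*$ such that for each $i<\eta$, the set $\{t\in\PP(v,x)\mid t\cat r^*\text{ decides }\varphi_i\}$ is dense.
\end{enumerate}
\end{lemma}
\begin{proof}
We first show that (2) holds for $r$ if (1) holds for all direct extensions of $r$ in $\PP(x,w)$. For $t\in\PP(v,x)$, $i<\eta$ and $\psi\in\{\varphi_i,\neg\varphi_i\}$, consider the statement ``the generic filter contains some $r'$ with $t\cat r'\Vdash\psi$''. There are fewer than $\rho(\kappa_x)$ of these, so by closure some $r^*\le^*r$ decides them all. Given $t_0$ and $i$, choose $t\cat r'\le t_0\cat r^*$ forcing some $\psi\in\{\varphi_i,\neg\varphi_i\}$. Then $r^*$ forces the statement for $t$ and $\psi$, and hence $t\cat r^*\Vdash\psi$.

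We now prove (1), for all $v$, by induction on $\kappa_w$.

\emph{Case 1.} $p$ is a single block $(c,A,h,w)$. We may assume $\lh(v)+1<\lh(w)$, since otherwise every extension is direct.

For $v\prec x\prec w$ and $s\in\PP(v,x)$, consider the open set of $d\in\CC(\kappa_x,\kappa_w)$ such that some condition $s\cat(d,B,g,w)$ decides $\varphi$. Let $D_s$ consist of those $d$ which belong to this set or have no extension in it. Then $D_s$ is dense open. For each $\nu$ there are at most $2^{2^{|\nu|}}<\rho(\nu)$ such $s$ with $\kappa_x=\nu$, so the intersection of the corresponding $D_s$ is dense open. By Lemma \ref{lbasic}(\ref{b1}), there is a $p^0=(c,A^0,h^0,w)\le^*p$ with $h^0(\kappa_x)\in D_s$ for all $x\in A^0$ and $s\in\PP(v,x)$.

Call $s\in\PP(v,x)$ \emph{positive} if some condition $s\cat(h^0(\kappa_x),B_s,g_s,w)$ forces $\varphi$, and \emph{negative} if some such condition forces $\neg\varphi$. Both properties pass to extensions of $s$. By Lemma \ref{lbasic}(\ref{b2}), no $s$ has both. Apply Lemma \ref{lbasic}(\ref{b1}) to chosen witnesses $B_s,g_s$ to obtain $p^1=(c,A^1,h^1,w)\le^*p^0$. If $q\le p^1$ and $x\ne w$ occurs in $q$, then:
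\begin{enumerate}[label=(\roman*)]
\item\label{i1} If $q\res x$ is positive, then $q\Vdash\varphi$. If it is negative, then $q\Vdash\neg\varphi$.
\item\label{i2} If $q$ decides $\varphi$ and the last block of $q$ starts at $x$, then $q\res x$ is positive or negative.
\end{enumerate}
To see this, let $s=q\res x$. We have $s\in V_{\kappa_y}$ whenever $x\prec y$. So in \ref{i1}, $q\le s\cat(h^0(\kappa_x),B_s,g_s,w)$. In \ref{i2}, the first coordinate of the last block of $q$ extends $h^0(\kappa_x)$, and $h^0(\kappa_x)\in D_s$.

Next we define an increasing sequence of conditions $c^\beta\in\CC(\kappa_v,\kappa_w)$ for $\lh(v)<\beta<\lh(w)$. At stage $\beta$, let $\bar c$ be the union of $c$ and the earlier $c^\alpha$. This is a condition because $\delta<\rho(\kappa_v)$. For $U^\beta_w$-almost all $x$ we have $\bar c\in\CC(\kappa_v,\kappa_x)$. For these $x$, the induction hypothesis gives a block $b_x=(c_x,A_x,h_x,x)$ from $v$ to $x$, with $c_x\supseteq\bar c$, that decides in $\PP(v,x)$ whether the generic filter contains a positive condition and whether it contains a negative one. By \ref{n2} and \eqref{eid}, there is an $E_\beta\in U^\beta_w$ on which both decisions are constant and
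\[
c_x=c^\beta,\qquad A_x=B^\beta\cap V_{\kappa_x},\qquad h_x=g^\beta\res\kappa_x,
\]
for some fixed $c^\beta$, some $g^\beta\in F_w$, and some $B^\beta$ that belongs to $U^\alpha_w$ whenever $\lh(v)<\alpha<\beta$.

By Lemma \ref{lbasic}(\ref{b1}), choose $p^*=(\bigcup_\beta c^\beta,A^*,h^*,w)\le^*p^1$ such that each $y\in A^*$ lies in $E_{\lh(y)}$, and satisfies $y\in B^\beta$ and $h^*(\kappa_y)\supseteq g^\beta(\kappa_y)$ for all $\beta>\lh(y)$. Then $q\res x\le b_x$ whenever $q\le p^*$ and $x\neq w$ occurs in $q$.

Take a $q\le p^*$ with at least two blocks that decides $\varphi$. By symmetry, assume $q\Vdash\varphi$. Let its last block start at $x$, and let $\beta=\lh(x)$. By \ref{i1} and \ref{i2}, $q\res x$ is positive. So $b_x$ forces that the generic filter contains a positive condition, and the same is true of $b_y$ for every $y\in E_\beta$. Now any $q'\le p^*$ has an extension $q''$ in which some $y$ of length $\beta$ occurs. Since $q''\res y\le b_y$, we may strengthen $q''\res y$ to a positive condition. By \ref{i1}, the result forces $\varphi$. Hence $p^*\Vdash\varphi$.

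\emph{Case 2.} $p=s\cat r$, where $r$ is a block from a node $x$ to $w$. By Case 1 and the first paragraph, there is an $r^*\le^*r$ such that $t\cat r^*$ decides $\varphi$ for densely many $t\in\PP(v,x)$. By induction, some $s^*\le^*s$ decides whether the generic filter contains a $t$ with $t\cat r^*\Vdash\varphi$. Then $s^*\cat r^*$ decides $\varphi$.
\end{proof}

Now let $w$ be a node with $\kappa_w=\kappa$ and $\lh(w)=\delta$, and let $G$ be $\PP_w$-generic over $V$. By density, for each $\beta<\delta$ exactly one node $x_\beta$ of length $\beta$ occurs in members of $G$. Let $\kappa_\beta=\kappa_{x_\beta}$, and let $G_\beta$ be the induced $\PP_{x_\beta}$-generic filter. We also put $x_{-1}=*$, $\kappa_{-1}=\delta$ and $V[G_{-1}]=V$.

\begin{lemma}\label{lext}\leavevmode
\begin{enumerate}
\item\label{e1} The sequence $\langle\kappa_\beta\mid\beta<\delta\rangle$ is increasing, continuous and cofinal in $\kappa$.
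\item\label{e2} If $\langle B_\beta\mid\beta<\delta\rangle\in V$ and $B_\beta\in U^\beta_w$ for all $\beta$, then $x_\beta\in B_\beta$ for all sufficiently large $\beta$.
\item\label{e3} Let $-1\le\beta<\delta$. For $\eta<\rho(\kappa_\beta)$, every subset of $\eta$ in $V[G]$ lies in $V[G_\beta]$. Moreover, $V[G_{\beta+1}]$ is a generic extension of $V[G_\beta]$ by $\CC(\kappa_\beta,\kappa_{\beta+1})^V$.
\item\label{e4} In $V[G]$, $\kappa$ is a strong limit cardinal of cofinality $\delta$, and the regular cardinals above $\kappa$ are those of $V$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), if a block ends in a node $u$ of limit length, we can add to it nodes $x$ with $\kappa_x$ arbitrarily large below $\kappa_u$. For (2), shrink the set $A$ in the last block of a condition. The first part of (3) follows from Lemma \ref{lprikry}(\ref{p1}) and closure if $\beta=-1$, and from Lemma \ref{lprikry}(\ref{p2}) otherwise. The second part holds because a block from $x_\beta$ to $x_{\beta+1}$ has $A=\emptyset$, so only its first coordinate affects the ordering. Finally, (4) follows from (1), (3), the inequality $|\PP_{x_\beta}|<\kappa$, and the $\kappa^+$-c.c.
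\end{proof}

\subsection{Exact upper bounds}
Let $\gamma$ be regular. For $f,g:\gamma\to\mathrm{Ord}$, write $f<^*g$ if $f(\xi)<g(\xi)$ for all sufficiently large $\xi<\gamma$. Let $\vec f=\langle f_\alpha\mid\alpha\in X\rangle$ be $<^*$-increasing, where $X$ is a set of ordinals with no largest element. An \emph{exact upper bound} of $\vec f$ is a $<^*$-upper bound $g$ such that every $h<^*g$ satisfies $h<^*f_\alpha$ for some $\alpha$.

We call $Y\subseteq X$, or the subsequence it indexes, \emph{flat} if $\langle f_\alpha(\xi)\mid\alpha\in Y\rangle$ is strictly increasing for all sufficiently large $\xi$. We say that $\vec f$ satisfies $(\ast)$ if every unbounded subset of $X$ has a flat subset of order type $\gamma^+$. By the pigeonhole principle, this is equivalent to the property $(\ast)_{\gamma^+}$ of \cite{AM} for the ideal of bounded subsets of $\gamma$. We use the following special cases of results of Shelah.

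\begin{theorem}[{\cite[Theorems 2.21 and 2.15]{AM}}]\label{tpcf}\leavevmode
\begin{enumerate}
\item If $\langle\sigma_\xi\mid\xi<\gamma\rangle$ is an increasing sequence of regular cardinals above $\gamma^{+3}$ with supremum $\sigma$, then $\prod_{\xi<\gamma}\sigma_\xi$ contains a $<^*$-increasing sequence of length $\sigma^+$ satisfying $(\ast)$.
\item A $<^*$-increasing sequence of regular length greater than $\gamma^+$ that satisfies $(\ast)$ has an exact upper bound $g$ with $\cf(g(\xi))>\gamma$ for all sufficiently large $\xi$.
\end{enumerate}
\end{theorem}

Two sequences are \emph{interleaved} if each member of either is $<^*$ some member of the other. The next two lemmas are standard.

\begin{lemma}\label{lsand}
If $\langle f_\alpha\mid\alpha\in X\rangle$ is $<^*$-increasing and is interleaved with a flat sequence $\langle h_i\mid i<\chi\rangle$, where $\chi>\gamma$ is regular, then $X$ has a flat subset of order type $\chi$.
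\end{lemma}
\begin{proof}
Choose increasing sequences of indices with $h_{i_\varepsilon}<^*f_{\alpha_\varepsilon}<^*h_{i_{\varepsilon+1}}$ for $\varepsilon<\chi$. For $\chi$ many $\varepsilon$, both inequalities hold from the same coordinate on. The corresponding $\alpha_\varepsilon$ form a flat set.
\end{proof}

\begin{lemma}\label{lflat}
Suppose $\chi$ is regular, $\gamma^+<\chi<\aleph_\gamma$, and $\langle f_\alpha\mid\alpha<\chi\rangle$ is $<^*$-increasing and satisfies $(\ast)$. Then $\chi$ has an unbounded flat subset.
\end{lemma}
\begin{proof}
Let $g$ be given by Theorem \ref{tpcf}(2), and let $B=\{\xi\mid\cf(g(\xi))>\chi\}$. Put $h(\xi)=\sup\{f_\alpha(\xi)\mid \alpha<\chi,\ f_\alpha(\xi)<g(\xi)\}$ for $\xi\in B$, and $h(\xi)=0$ otherwise. Then $h<^*g$, so $h<^*f_\alpha<^*g$ for some $\alpha$. By the definition of $h$, this implies that $B$ is bounded.

For regular $\eta$ with $\gamma<\eta\le\chi$, let $B_\eta=\{\xi\mid\cf(g(\xi))=\eta\}$. Choose functions $h^\eta_i$, $i<\eta$, that vanish outside $B_\eta$, such that $\langle h^\eta_i(\xi)\mid i<\eta\rangle$ is increasing and cofinal in $g(\xi)$ for $\xi\in B_\eta$. Each $h^\eta_i$ is $<^*$ some $f_\alpha$. Since $\eta>\gamma$, each $f_\alpha$ is eventually below some $h^\eta_i$ on $B_\eta$. If $\eta<\chi$, then a single $f_\alpha$ is $<^*$-above all the $h^\eta_i$, so $B_\eta$ must be bounded.

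As $\chi<\aleph_\gamma$, there are fewer than $\gamma$ such $\eta$. Hence $B_\chi$ contains a final segment of $\gamma$. So $\langle h^\chi_i\mid i<\chi\rangle$ is flat and is interleaved with the $f_\alpha$, and Lemma \ref{lsand} applies.
\end{proof}

\section{Main idea of the consistency result (Theorem \ref{tmain})}\label{sec3}

To remove the inaccessible cardinals between $\delta$ and $\kappa$, we add a club $\langle\kappa_\beta\mid\beta<\delta\rangle$ to $\kappa$ and collapse the cardinals between $\rho(\kappa_\beta)$ and $\kappa_{\beta+1}$. A usual choice such as $\rho(\nu)=\nu^{+3}$ would turn $\kappa$ into $\delta^{+\delta}$, and Theorem \ref{tfix} shows that this cannot work. The intervals $(\nu,\rho(\nu)]$ have to be long enough to reflect arbitrarily long intervals above $\kappa$, yet contain no inaccessible cardinal. We therefore read $\rho$ off a Laver function. For arbitrarily large $\theta$, there is then a $\theta$-supercompact embedding $j$ with $j(\rho)(\kappa)=\theta^+$. As in \cite{BM1,YY}, a proper class of these embeddings give the same node $w$, so a single forcing serves all $\theta$.

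You and Yuan lift an embedding through Radin forcing, and use iterated ultrapowers to supply the missing parts of the generic sequence. We construct uniform ultrafilters directly and apply Theorem \ref{tus}. For each $\beta<\delta$, the forcing $j(\PP_w)$ factors at the node $w\res\beta$. The first collapse in the upper factor is $\theta^+$-closed, so a generic filter for it can be built in $V$. By the Prikry property, whether $\sup(j''\theta)\in j(\dot X)$ then depends only on the lower factor $\PP_{w\res\beta}$. We reflect this question to $\PP_{x_\beta}$, where $G_\beta$ answers it. Finally, we average the $\delta$ answers by a $\lambda$-complete uniform ultrafilter over $\delta$.

Factoring the image of the forcing at an initial segment of the measure sequence comes from \cite{BM1}. Uniform ultrafilters in Prikry-type extensions with collapses go back to Ben-David and Magidor \cite{BDM}, who obtained an indecomposable ultrafilter over $\aleph_{\omega+1}$. Jirattikansakul, Oren and Rinot \cite{JOR} extended this to all successors of singular cardinals by Radin forcing. The averaging step is close to the limit ultrafilters of \cite[Section 3]{RYY}, where it is also remarked that these give another proof of the theorem of You and Yuan. That remark, stated for a supercompact cardinal, is the closest precedent for Theorem \ref{tsc}. In that proof the ultrafilters being averaged come from outer models with large cardinals cofinally often below $\kappa$. No such outer models exist in the situation of Theorem \ref{tmain}.

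\section{Main Results}\label{sec4}

In Fact \ref{fleast} and Lemma \ref{lkey}, $w$ is a node with $\kappa_w=\kappa$ and $\lh(w)=\delta$, in either the collapsing or the plain case, and $G$ is $\PP_w$-generic over $V$. The first is the analogue of \cite[Fact 4.1]{YY}.

\begin{fact}[Folklore]\label{fleast}
In $V[G]$, no cardinal below $\kappa$ is $\omega_1$-strongly compact.
\end{fact}
\begin{proof}
Let $\nu=\kappa_\beta$, where $\beta<\delta$ has cofinality $\omega$. By Theorem \ref{tus}, it suffices to show that $\nu^+$ is not $\omega_1$-measurable in $V[G]$. Let $S=\{\alpha<(\nu^+)^V\mid\cf^V(\alpha)=\nu\}$. Since $\PP_{x_\beta}$ is $\nu^+$-c.c., Lemma \ref{lext}(\ref{e3}) shows that $\nu^+$ is preserved and $S$ is stationary in $V[G]$. The members of $S$ have cofinality $\omega$ there. Already in $V$, every limit ordinal below $\nu^+$ has a club subset disjoint from $S$.

Suppose that in $V[G]$, $k$ is the ultrapower embedding by a countably complete uniform ultrafilter over $\nu^+$. Then $\sup(k''\nu^+)<k(\nu^+)$, so there is a club $C\subseteq\sup(k''\nu^+)$ disjoint from $k(S)$. As $k$ is continuous at ordinals of cofinality $\omega$, the set $k^{-1}[C]$ is unbounded in $\nu^+$ and closed under limits of $\omega$-sequences. So it meets $S$, a contradiction.
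\end{proof}

\begin{lemma}\label{lkey}
Suppose $\delta$ is $\lambda$-measurable and $\theta>\kappa$ is regular. Suppose that in $V$, for each $\beta<\delta$, there are an ultrapower embedding $j_\beta:V\to M_\beta$ with critical point $\kappa$ and a filter $K_\beta$ such that
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{ka} $w\res\beta\in M_\beta$ and $U^\beta_w=\{B\subseteq V_\kappa\mid w\res\beta\in j_\beta(B)\}$;
\item\label{kb} $\zeta_\beta:=\sup(j_\beta''\theta)<j_\beta(\theta)$;
\item\label{kc} $K_\beta$ is generic over $M_\beta$ for $\CC(\kappa,j_\beta(\kappa))$, as computed in $M_\beta$ from $j_\beta(\rho)$, and $j_\beta(h)(\kappa)\in K_\beta$ for all $h\in F_w$.
\end{enumerate}
Then $\theta$ is $\lambda$-measurable in $V[G]$.
\end{lemma}
\begin{proof}
Work first in $V$, and fix $\beta<\delta$. Let $N_\beta=\Ult(V,U^\beta_w)$. Both $M_\beta$ and $N_\beta$ contain $V_{\kappa+1}$ and $w\res\beta$, so they compute $\PP_{w\res\beta}$ correctly. By \eqref{eid}, this poset is represented in $N_\beta$ by $x\mapsto\PP_x$.

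Let $R_\beta$ be the set of blocks from $w\res\beta$ to $j_\beta(w)$, in the sense of $M_\beta$, whose first coordinate is in $K_\beta$. By Lemma \ref{lbasic}(\ref{b2}), any two members of $R_\beta$ have a common direct extension in $R_\beta$. If $E\in M_\beta$ is a $\le^*$-dense set of blocks from $w\res\beta$ to $j_\beta(w)$, then the first coordinates of its members form a dense set, so $E$ meets $R_\beta$.

For a nice $\PP_w$-name $\dot X$ for a subset of $\theta$, let
\[
O_\beta(\dot X)=\{t\in\PP_{w\res\beta}\mid\exists r\in R_\beta\ (t\cat r\Vdash\zeta_\beta\in j_\beta(\dot X))\},
\]
where $\Vdash$ refers to forcing with $j_\beta(\PP_w)$ over $M_\beta$. This set is open. Choose an antichain $a_\beta(\dot X)$ that is maximal among those contained in $O_\beta(\dot X)$. It has size at most $\kappa$, and $N_\beta$ is closed under $\kappa$-sequences, so it belongs to $N_\beta$. Choose a function $x\mapsto a^x_\beta(\dot X)\subseteq\PP_x$, defined on the nodes $x\in V_\kappa$ of length $\beta$, that represents it.

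Fix these choices in $V$ for all $\beta$ and $\dot X$. In $V[G]$, put
\[
T(\dot X)=\{\beta<\delta\mid G_\beta\cap a_\beta^{x_\beta}(\dot X)\ne\emptyset\}.
\]

Suppose $p=s\cat(c,A,h,w)\in G$, where $s$ may be empty, and $\beta<\delta$ exceeds the lengths of the nodes occurring in $s$. By \ref{ka}, $j_\beta(p)+(w\res\beta)$ is a condition below $j_\beta(p)$. It has the form $p_\beta\cat r_\beta$, where
\[
p_\beta=s\cat(c,\{y\in A\mid\lh(y)<\beta\},h,w\res\beta)
\]
and $r_\beta$ has first coordinate $j_\beta(h)(\kappa)$. Thus $r_\beta\in R_\beta$ by \ref{kc}. The same computation in $N_\beta$ shows that $p_\beta$ is represented by $x\mapsto(p+x)\res x$. By Lemma \ref{lext}(\ref{e2}), $p+x_\beta$ is a condition for all large $\beta$. It then lies in $G$, because $x_\beta$ occurs in some member of $G$ below $p$. Hence
\begin{equation}\label{ein}
(p+x_\beta)\res x_\beta\in G_\beta\quad\text{for all sufficiently large }\beta<\delta.
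\end{equation}

\begin{claim}\label{cl1}
If $\eta<\lambda$, $\langle\dot X_i\mid i<\eta\rangle\in V$ and $\bigcup_{i<\eta}\dot X_i^G=\theta$, then $\bigcup_{i<\eta}T(\dot X_i)$ contains a final segment of $\delta$.
\end{claim}
\begin{proof}
Let $p\in G$ force that the $\dot X_i$ cover $\theta$, and let $\beta$, $p_\beta$, $r_\beta$ be as above. By Lemma \ref{lprikry}(\ref{p2}) in $M_\beta$ and the properties of $R_\beta$, there is an $r\le^*r_\beta$ in $R_\beta$ such that for each $i<\eta$, densely many $t\in\PP_{w\res\beta}$ have the property that $t\cat r$ decides $\zeta_\beta\in j_\beta(\dot X_i)$.

Let $t\le p_\beta$. We have $t\cat r\le j_\beta(p)$, $j_\beta(\eta)=\eta$ and $\zeta_\beta<j_\beta(\theta)$. So for some $i<\eta$, some $t'\cat r'\le t\cat r$ forces $\zeta_\beta\in j_\beta(\dot X_i)$. Take $t''\le t'$ such that $t''\cat r$ decides this statement. Since $t''\cat r'$ extends both $t''\cat r$ and $t'\cat r'$, the decision is positive, and $t''\in O_\beta(\dot X_i)$.

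It follows that $\bigcup_i a_\beta(\dot X_i)$ is predense below $p_\beta$. By \L o\'s's theorem, for $U^\beta_w$-almost all $x$, the set $\bigcup_i a^x_\beta(\dot X_i)$ is predense below $(p+x)\res x$. By Lemma \ref{lext}(\ref{e2}), this holds at $x=x_\beta$ for all large $\beta$. The claim now follows from \eqref{ein} and the genericity of $G_\beta$.
\end{proof}

\begin{claim}\label{cl2}
If $n<\omega$ and $\bigcap_{i\le n}\dot X_i^G$ is bounded in $\theta$, then $\bigcap_{i\le n}T(\dot X_i)$ is bounded in $\delta$.
\end{claim}
\begin{proof}
Let $p\in G$ force $\bigcap_i\dot X_i\subseteq\xi$, where $\xi<\theta$, and let $\beta$, $p_\beta$, $r_\beta$ be as above. Suppose that some $t\le p_\beta$ lies in every $O_\beta(\dot X_i)$. Let $r\in R_\beta$ extend $r_\beta$ and the finitely many witnesses. Then $t\cat r\le j_\beta(p)$ forces $\zeta_\beta\in\bigcap_ij_\beta(\dot X_i)\subseteq j_\beta(\xi)$, which is impossible.

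So no $t\le p_\beta$ extends a member of each $a_\beta(\dot X_i)$. By \L o\'s's theorem and Lemma \ref{lext}(\ref{e2}), for all large $\beta$, no extension of $(p+x_\beta)\res x_\beta$ extends a member of each $a^{x_\beta}_\beta(\dot X_i)$. By \eqref{ein}, for large $\beta$ the filter $G_\beta$ cannot meet all of these sets.
\end{proof}

Let $W\in V$ be a $\lambda$-complete uniform ultrafilter over $\delta$. It remains one in $V[G]$, because $\lambda\le\delta$ and no subsets of $\delta$ are added. In $V[G]$, let
\[
U=\{\dot X^G\mid T(\dot X)\in W\}.
\]
By Claim \ref{cl2}, any finitely many members of $U$ have unbounded intersection. Every sequence of subsets of $\theta$ in $V[G]$ is the interpretation of a sequence of nice names in $V$. So by Claim \ref{cl1}, every partition of $\theta$ into fewer than $\lambda$ pieces has a piece in $U$. Since $\theta$ is regular in $V[G]$, these two facts show that $U$ is a $\lambda$-complete uniform ultrafilter over $\theta$.
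\end{proof}

\begin{theorem}\label{tmain}
Suppose $\kappa$ is supercompact, $\delta<\kappa$ is regular and $\lambda$-measurable, and there is no inaccessible cardinal above $\kappa$. Then there is a generic extension with the same subsets of $\delta$ in which
\begin{enumerate}
\item $\kappa$ is the least $\lambda$-strongly compact cardinal and the least $\omega_1$-strongly compact cardinal, and $\cf(\kappa)=\delta$;
\item there is no weakly inaccessible cardinal above $\delta$;
\item $2^\eta=\eta^+$ for every cardinal $\eta\ge\delta$.
\end{enumerate}
\end{theorem}

\begin{proof}
We may assume that (3) holds in $V$. Indeed, the standard reverse Easton iteration forcing $\GCH$ from $\delta$ on is $\delta^+$-closed and preserves the supercompactness of $\kappa$ (see \cite{Me}), and forcing creates no inaccessible cardinals. This is our only use of class forcing.

By \cite{L}, fix $\ell:\kappa\to V_\kappa$ such that for every cardinal $\theta\ge\kappa$ and every $z\in H_{\theta^+}$, the ultrapower embedding $j$ by some normal fine measure over $\mathcal P_\kappa(\theta)$ satisfies $j(\ell)(\kappa)=z$. For $\delta\le\nu<\kappa$, let $\rho(\nu)=\ell(\nu)^+$ if $\ell(\nu)$ is a cardinal, $\ell(\nu)\ge|\nu|^{++}$, and $(\nu,\ell(\nu)]$ contains no inaccessible cardinal. Otherwise let $\rho(\nu)=|\nu|^{+3}$. In both cases,
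\begin{equation}\label{egap}
(\nu,\rho(\nu)]\text{ contains no inaccessible cardinal.}
\end{equation}
We use the collapsing case of Subsection \ref{smag} with this $\rho$.

Let $\theta\ge\kappa^{++}$ be regular. Let $j:V\to M$ be the ultrapower embedding by a normal fine measure over $\mathcal P_\kappa(\theta)$ with $j(\ell)(\kappa)=\theta$. Since $M$ is closed under $\theta$-sequences, it has no inaccessible cardinal in $(\kappa,\theta]$. Hence $j(\rho)(\kappa)=\theta^+$.

\begin{claim}\label{cl3}
There are a node $w$ with $\kappa_w=\kappa$ and $\lh(w)=\delta$, and a filter $K$, such that \ref{ka} and \ref{kc} of Lemma \ref{lkey} hold for every $\beta<\delta$ with $j_\beta=j$ and $K_\beta=K$.
\end{claim}
\begin{proof}
Let $D$ be the normal measure over $\kappa$ derived from $j$, and let $i:V\to N$ be its ultrapower embedding. The poset $\Col(i(\rho)(\kappa),{<}i(\kappa))^N$ is $\kappa^+$-closed in $V$. It has at most $|i(\kappa)|=\kappa^+$ maximal antichains in $N$. So there is a filter $K_D\in V$ that is generic for it over $N$. Let
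\[
F=\Bigl\{h\in\prod_{\delta\le\nu<\kappa}\CC(\nu,\kappa)\Bigm| i(h)(\kappa)\in K_D\Bigr\}.
\]
Define $w=(\kappa,F,\langle U^\beta\mid\beta<\delta\rangle)$ recursively by $U^\beta=\{B\subseteq V_\kappa\mid w\res\beta\in j(B)\}$. This makes sense because $w\res\beta\in H_{\theta^+}\subseteq M$.

We check \ref{n4}. Given the $h_s$ and $D_\nu$, the set $\{i(h_s)(\kappa)\mid s\in V_\kappa\}$ is a subset of $K_D$ that belongs to $N$ and has size at most $\kappa$ there. Its union $d$ is a condition compatible with every member of $K_D$, so $d\in K_D$ by genericity. Choose $h\in F$ such that $i(h)(\kappa)$ extends $d$ and lies in the dense set represented by $\nu\mapsto D_\nu$. For $D$-almost all $\nu$, we then have $h(\nu)\in D_\nu$ and $h(\nu)\supseteq h_s(\nu)$ for all $s\in V_\nu$. The map $x\mapsto\kappa_x$ projects each $U^\beta$ to $D$, so \ref{n4} holds. By Lemma \ref{lnode}, $w$ is a node, and \ref{ka} holds by construction.

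For $h,h'\in F$, the conditions $h(\nu)$ and $h'(\nu)$ are compatible for $D$-almost all $\nu$. So $j(h)(\kappa)$ and $j(h')(\kappa)$ are compatible. Since $|F|\le\kappa^+\le\theta$, the union $\bigcup_{h\in F}j(h)(\kappa)$ is a condition in $\Col(\theta^+,{<}j(\kappa))^M$. This poset is $\theta^+$-closed in $V$, and has at most $|j(\kappa)|\le 2^\theta=\theta^+$ maximal antichains in $M$. So we can build in $V$ a filter $K$ that is generic over $M$ and contains this union. This gives \ref{kc}.
\end{proof}

There is only a set of nodes. So we may fix one node $w$ that arises in Claim \ref{cl3} for arbitrarily large $\theta$. Let $G$ be $\PP_w$-generic over $V$. By Lemma \ref{lext}, $V[G]$ has the same subsets of $\delta$ as $V$, and $\kappa$ is a cardinal of cofinality $\delta$ there.

Let $\theta_0>\kappa$ be regular. Choose $\theta\ge\theta_0$ and $j:V\to M$ as above that give rise to $w$. The set $j''\theta_0$ belongs to $M$ and has size less than $j(\kappa)$ there, so $\sup(j''\theta_0)<j(\theta_0)$. By Lemma \ref{lkey}, $\theta_0$ is $\lambda$-measurable in $V[G]$. Since $\kappa$ is singular in $V[G]$, Theorem \ref{tus} shows that it is $\lambda$-strongly compact. Together with Fact \ref{fleast}, this proves (1).

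By Lemma \ref{lext}(\ref{e3}), $V[G]$ has no cardinals strictly between $\rho(\kappa_\beta)$ and $\kappa_{\beta+1}$. So by Lemma \ref{lext}(\ref{e1}), every cardinal $\eta\in[\delta,\kappa)$ of $V[G]$ satisfies
\begin{equation}\label{ecard}
\kappa_\beta\le\eta\le\rho(\kappa_\beta)\quad\text{for some $\beta$ with }-1\le\beta<\delta.
\end{equation}

For (2), suppose $\eta>\delta$ is weakly inaccessible in $V[G]$. Then it is weakly inaccessible in $V$, and so inaccessible in $V$ by $\GCH$ above $\delta$. Thus $\eta\le\kappa$, and in fact $\eta<\kappa$ because $\kappa$ is singular in $V[G]$. By \eqref{egap} and \eqref{ecard}, $\eta=\kappa_\beta$ for some $\beta\ge0$. If $\beta$ is a nonzero limit ordinal, then $\kappa_\beta$ is singular in $V[G]$. Otherwise $\rho(\kappa_{\beta-1})<\kappa_\beta$ and $V[G]$ has no cardinals strictly between them. Both alternatives contradict the choice of $\eta$.

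For (3), let $\eta\ge\delta$ be a cardinal of $V[G]$. We count nice names, using Lemma \ref{lbasic}(\ref{b3}). If $\eta\ge\kappa$, then $\PP_w$ is $\eta^+$-c.c.\ and has size at most $\eta^+$, so $2^\eta=\eta^+$ in $V[G]$. Otherwise take $\beta$ as in \eqref{ecard}. If $\eta<\rho(\kappa_\beta)$, then all subsets of $\eta$ lie in $V[G_\beta]$, and the same count applies. If $\eta=\rho(\kappa_\beta)$, then they lie in $V[G_{\beta+1}]$. This is an extension of $V$ by a $\kappa_{\beta+1}$-c.c.\ poset of size $\kappa_{\beta+1}$. So $\eta$ has at most $\kappa_{\beta+1}\le(\eta^+)^{V[G]}$ subsets.
\end{proof}

\begin{corollary}\label{cmain}\leavevmode
\begin{enumerate}
\item Relative to one supercompact cardinal, it is consistent that there is exactly one measurable cardinal $\mu$, that $\mu$ is the largest weakly inaccessible cardinal, and that the least $\omega_1$-strongly compact cardinal exists and is singular of cofinality $\mu$.
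\item Relative to two supercompact cardinals, it is consistent that there is a largest weakly inaccessible cardinal $\mu$, and that the least $\mu$-strongly compact cardinal exists and has cofinality $\mu^+$.
\end{enumerate}
\end{corollary}
\begin{proof}
Let $\kappa$ be the supercompact cardinal in (1), and the larger of the two in (2). If there is an inaccessible cardinal above $\kappa$, replace $V$ by $V_\tau$ for the least such $\tau$. For (1), apply Theorem \ref{tmain} with $\lambda=\delta=\mu$ the least measurable cardinal. For (2), let $\mu$ be the smaller supercompact cardinal, and take $\lambda=\mu$ and $\delta=\mu^+$.
\end{proof}

Without the collapses, clause \ref{kc} of Lemma \ref{lkey} is trivial, and supercompactness is no longer needed.

\begin{theorem}\label{tsc}
Suppose $\kappa$ is strongly compact and $\delta<\kappa$ is regular and $\lambda$-measurable. Suppose $\langle D_\beta\mid\beta<\delta\rangle$ is a sequence of normal measures over $\kappa$ with $D_\alpha\in\Ult(V,D_\beta)$ for $\alpha<\beta$. Then there is a cardinal-preserving generic extension with the same subsets of $\delta$ in which $\kappa$ is the least $\lambda$-strongly compact cardinal and $\cf(\kappa)=\delta$.
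\end{theorem}
\begin{proof}
We use the plain case with $\rho(\nu)=(2^{2^{|\nu|}})^+$. Let $F$ consist of the constant function with value $\emptyset$, so that \ref{n4} is trivial. Let $i_\beta:V\to N_\beta$ be the ultrapower embedding by $D_\beta$. Define $w=(\kappa,F,\langle U^\beta\mid\beta<\delta\rangle)$ recursively by $U^\beta=\{B\subseteq V_\kappa\mid w\res\beta\in i_\beta(B)\}$.

For this we need $w\res\beta\in N_\beta$. For $\alpha<\beta$, $U^\alpha$ is the image of $D_\alpha$ under a function from $\kappa$ to $V_\kappa$, so $U^\alpha\in N_\beta$. Since $N_\beta$ is closed under $\kappa$-sequences, $w\res\beta\in N_\beta$. By Lemma \ref{lnode}, $w$ is a node. Let $G$ be $\PP_w$-generic over $V$.

Let $\theta>\kappa$ be regular, and let $E\in V$ be a $\kappa$-complete uniform ultrafilter over $\theta$. Let $k_\beta:N_\beta\to M_\beta$ be the ultrapower embedding by $i_\beta(E)$, formed in $N_\beta$, and let $j_\beta=k_\beta\circ i_\beta$. This is the ultrapower embedding by the product of $D_\beta$ and $E$. Since $\crit(k_\beta)\ge i_\beta(\kappa)$, the map $k_\beta$ fixes $w\res\beta$, which gives \ref{ka}. Since $i_\beta(E)$ is uniform, $\sup(j_\beta''\theta)\le[\mathrm{id}]_{i_\beta(E)}<j_\beta(\theta)$, which gives \ref{kb}. So $\theta$ is $\lambda$-measurable in $V[G]$ by Lemma \ref{lkey}. By Theorem \ref{tus}, Lemma \ref{lext} and Fact \ref{fleast}, $\kappa$ is the least $\lambda$-strongly compact cardinal of $V[G]$ and has cofinality $\delta$.

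Finally, let $\eta$ be a cardinal of $V$ with $\kappa_\beta\le\eta<\kappa_{\beta+1}$, where $-1\le\beta<\delta$. By Lemma \ref{lext}(\ref{e3}), all subsets of $\eta$ lie in $V[G_{\beta+1}]=V[G_\beta]$, which is an $\eta^+$-c.c.\ extension of $V$. So $\eta^+$ is preserved. Together with Lemma \ref{lext}, this shows that all cardinals are preserved.
\end{proof}

We turn to the limitations. The last step of the next proof adapts Shelah's argument that there are no good scales of small cofinality above a supercompact cardinal (see \cite{C05}). Here we run it at a cofinality $\gamma$ that may lie far above the critical point.

\begin{theorem}\label{tfix}
Suppose $\kappa$ is $\lambda$-strongly compact and $\gamma$ is a regular cardinal that is not $\lambda$-measurable. Then $\aleph_\gamma<\kappa$. Consequently, the least $\lambda$-strongly compact cardinal is a fixed point of the aleph function.
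\end{theorem}
\begin{proof}
The second assertion follows from the first by Corollary \ref{cbad}. For the first, suppose towards a contradiction that $\kappa\le\aleph_\gamma$. By Theorem \ref{tus}, $\gamma<\kappa$. Take an increasing sequence $\langle\sigma_\xi\mid\xi<\gamma\rangle$ of regular cardinals above $\kappa^{+3}$, with supremum $\sigma$. By Theorem \ref{tpcf}(1), fix a $<^*$-increasing sequence $\vec f=\langle f_\alpha\mid\alpha<\sigma^+\rangle$ in $\prod_\xi\sigma_\xi$ satisfying $(\ast)$.

Let $j:V\to M$ and $D$ be as in Definition \ref{dsc} for $\sigma^+$. Write $j(\vec f)=\langle f^*_\alpha\mid\alpha<j(\sigma^+)\rangle$. Let $\zeta=\sup(j''\sigma^+)$ and $\chi=\cf^M(\zeta)$. Since $D\cap\zeta$ is cofinal in $\zeta$,
\begin{equation}\label{echi}
\chi<j(\kappa)\le(\aleph_{j(\gamma)})^M.
\end{equation}
As $\gamma$ is not $\lambda$-measurable, $j$ is continuous at $\gamma$. By Lemma \ref{lkp}, it is also continuous at $\gamma^+$.

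\begin{claim}
In $M$, every unbounded $X\subseteq\zeta$ has a subset of order type $j(\gamma^+)$ that is bounded in $\zeta$ and flat for $j(\vec f)$.
\end{claim}
\begin{proof}
In $V$, choose an unbounded $Y\subseteq\sigma^+$ such that $X$ meets the interval $(j(\alpha),j(\alpha'))$ for all $\alpha<\alpha'$ in $Y$. By $(\ast)$, there is a flat $Y_0\subseteq Y$ of order type $\gamma^+$. In $M$, $j(Y_0)$ is flat and has order type $j(\gamma^+)$, and its supremum $\zeta_0=j(\sup Y_0)$ is less than $\zeta$. By continuity at $\gamma^+$, $j''Y_0$ is cofinal in $j(Y_0)$. Hence $X\cap\zeta_0$ is cofinal in $\zeta_0$. So the subsequences of $j(\vec f)$ indexed by $X\cap\zeta_0$ and by $j(Y_0)$ are interleaved. Now apply Lemma \ref{lsand} in $M$.
\end{proof}

Let $X_0\in M$ be a cofinal subset of $\zeta$ of order type $\chi$. By the claim, $\chi>j(\gamma^+)$, and $\langle f^*_\alpha\mid\alpha\in X_0\rangle$ satisfies $(\ast)$ in $M$, with $j(\gamma)$ in place of $\gamma$. By \eqref{echi} and Lemma \ref{lflat} in $M$, there is a flat $X_1\subseteq X_0$ that is cofinal in $\zeta$.

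Return to $V$, and choose a cofinal $X_2\subseteq X_1$ of order type $\sigma^+$. For $\alpha\in X_2$, define $h_\alpha:\gamma\to\mathrm{Ord}$ by $h_\alpha(\xi)=f^*_\alpha(j(\xi))$. Since $j''\gamma$ is cofinal in $j(\gamma)$, the sequence $\langle h_\alpha\mid\alpha\in X_2\rangle$ is flat. For the same reason, and because $j(f_\alpha(\xi))=f^*_{j(\alpha)}(j(\xi))$, it is interleaved with $\langle j\circ f_\alpha\mid\alpha<\sigma^+\rangle$. By Lemma \ref{lsand}, there is a $\xi<\gamma$ such that $j(f_\alpha(\xi))$ takes $\sigma^+$ different values as $\alpha$ varies. But $f_\alpha(\xi)<\sigma_\xi$ for all $\alpha$, a contradiction.
\end{proof}

The last proposition explains why Theorem \ref{tmain} assumes that there is no inaccessible cardinal above $\kappa$. Its counting argument is in the style of Silver \cite{S}.

\begin{proposition}\label{prefl}
Suppose $\kappa$ is the least $\lambda$-strongly compact cardinal, and $2^\eta=\eta^+$ for all sufficiently large cardinals $\eta<\kappa$. If there is an inaccessible cardinal above $\kappa$, then $\kappa$ is a limit of inaccessible cardinals.
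\end{proposition}
\begin{proof}
Let $\tau>\kappa$ be inaccessible. Let $j:V\to M$ and $D$ be as in Definition \ref{dsc} for $\tau$, where $j$ is the ultrapower embedding by an ultrafilter $U$ over a set $I$. Then $\tau\le|D|^M<j(\kappa)$, and $\tau$ is inaccessible in $M$. By Corollary \ref{cbad}, there are arbitrarily large regular $\gamma<\kappa$ that are not $\lambda$-measurable. Fix one such that $\GCH$ holds in $[\gamma,\kappa)$. By Lemma \ref{lkp}, $j$ is continuous at $\gamma^{+n}$ for all $n<\omega$.

We show that $j(\gamma)<\gamma^{++}$. If not, there are functions $f_\varepsilon:I\to\gamma$, $\varepsilon<\gamma^{++}$, that are pairwise different modulo $U$. The function $\Phi(a)=\langle f_\varepsilon(a)\mid\varepsilon<\gamma^{++}\rangle$ takes at most $\gamma^{+3}$ values. If $j$ is continuous at a cardinal $\eta$, and $\Phi$ takes at most $\eta$ values on a set in $U$, then it takes fewer than $\eta$ values on some set in $U$. Applying this to $\gamma^{+3},\gamma^{++},\gamma^+,\gamma$ in turn, we find an $A\in U$ with $|\Phi''A|<\gamma$. Each $f_\varepsilon\res A$ factors through $\Phi$, so there are at most $2^\gamma=\gamma^+$ different restrictions $f_\varepsilon\res A$. This is a contradiction.

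Thus $j(\gamma)<\tau<j(\kappa)$. By elementarity, there is an inaccessible cardinal between $\gamma$ and $\kappa$.
\end{proof}

\end{document}
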